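\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathcal M}
\newcommand{\Hor}{\mathcal H}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{\bf Remark}
\newtheorem{definition}[equation]{\bf Definition}

\begin{document}

\begin{center}
{\LARGE\bf Instantons on hypercomplex surfaces:\\[2mm] a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A strong HKT-manifold is a hyperhermitian manifold whose three complex
structures have the same closed torsion form. Moraru and Verbitsky proved
that the moduli space of instantons over a compact strong HKT 4-manifold is
again strong HKT. We give a short direct proof. A single use of the Bianchi
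identity shows both that the moduli space is hypercomplex and that the
universal connection is hyperholomorphic. Integration along the fibre then
carries the strong HKT equations from the 4-manifold to the moduli space.
Stable bundles and reduction theory are not used, and the torsion is never
computed. The same method proves the corresponding theorem for
(4,4)-structures.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Instanton moduli and the universal connection}

A geometric structure on a compact 4-manifold $X$ is often inherited by the
moduli space $\M$ of instantons on $X$. K\"ahler and hyperk\"ahler
structures are the classical examples. Moraru and Verbitsky \cite{MV} showed
that strong HKT-structures and (4,4)-structures are inherited as well.

Their proof rests on three earlier theorems. The Kobayashi--Hitchin
correspondence of Buchdahl \cite{Bu} and Li--Yau \cite{LY} provides the
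complex structures on $\M$. A theorem of L\"ubke and Teleman
(\cite{LT1}, Theorem 5.3.6 and Lemma 5.3.7) computes their torsion forms and
shows that they are closed. In the (4,4) case, a theorem of Hitchin
\cite{Hi} compares the two resulting metrics and torsion forms. Witten
(\cite{W}, Sections 4 and 5) and Papadopoulos \cite{P} have since given
detailed accounts, which go through explicit formulas for the torsion.
A different proof, due to Cavalcanti \cite{C}, uses the reduction theory of
Courant algebroids; see also \cite{BCG}. The hypercomplex structure alone
was obtained by Nash \cite{N} as a formal infinite-dimensional case of
Joyce's hypercomplex quotient \cite{J}.

The proof below uses none of these results. From outside it takes only
linear elliptic theory, the Newlander--Nirenberg theorem, the Chern--Weil
formulas and the usual charts on $\M$. It is based on one observation: an
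infinitesimal deformation of an instanton which is an eigenvector of $I$,
$J$ or $K$ automatically satisfies the gauge-fixing condition. Applied to
the Bianchi identity, this gives at once the integrability of the complex
structures on $\M$ and the type of the universal curvature
(Lemma \ref{key}). Donaldson's map $\mu$, from forms on $X$ to forms on
$\M$, therefore commutes with $d$, $I$, $J$ and $K$. The strong HKT
equations on $\M$ are just the images under $\mu$ of those on $X$.

Several ideas are borrowed. The gauge-fixing condition is that of
\cite{LT1}, and its independence of the complex structure was observed in
\cite{MV}. The universal connection and the map $\mu$ come from Donaldson
theory (\cite{DK}, Chapter 5). The closest earlier work is the memoir
\cite{LT2} (Theorem 5.10 of the arXiv version), where L\"ubke and Teleman
take one complex structure, provided by the Kobayashi--Hitchin
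correspondence, and use a fibre integral to show that the Hermitian form is
$\partial\bar\partial$-closed. The relation of the torsion to $\mu$ also
appears in \cite{BCG} and \cite{W}. The type of the universal curvature is
known (see \cite{LT1, Hi, W}), and the bracket argument in Lemma \ref{key}
is in the spirit of the integrability proofs for quotients, as in \cite{J}.
Our contribution is the short route through these ideas; the theorems
themselves are not new.

\subsection{Torsion forms and HKT-structures}

Let $L$ be an orthogonal almost complex structure on a Riemannian manifold
$(M,g)$. We put $\omega_L=g(L\cdot,\cdot)$, and let $L$ act on forms by the
algebra automorphism
\[
(L\alpha)(v_1,\dots,v_k)=\alpha(L^{-1}v_1,\dots,L^{-1}v_k).
\]
If $L$ is integrable, there is a unique connection with skew-symmetric
torsion preserving $g$ and $L$, {\bf the Bismut connection}. Up to a sign
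convention, its torsion is $Ld\omega_L$.

\begin{definition}
Let $I,J,K$ be orthogonal complex structures on $(M,g)$ with $IJ=-JI=K$.
They form {\bf a strong HKT-structure} (\cite{HP}) with {\bf torsion form}
$H$ if
\begin{equation}\label{hkt}
Id\omega_I=Jd\omega_J=Kd\omega_K=H,\qquad dH=0.
\end{equation}
{\bf A (4,4)-structure} is a pair of strong HKT-structures with the same
metric and opposite torsion forms.
\end{definition}

Let $X$ be a compact connected strong HKT 4-manifold, oriented by its
complex structures, and let $E$ be a complex vector bundle on $X$ with a
Hermitian metric. {\bf An instanton} is a unitary connection on $E$ with
anti-self-dual curvature. It is {\bf irreducible} if $\mathfrak{su}(E)$ has
no non-zero parallel section. {\bf The moduli space} $\M$ consists of the
irreducible instantons inducing a fixed connection on $\det E$, modulo
unitary gauge transformations of determinant one.

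\begin{remark}
This is the setting of \cite{MV}, Section 3.2, where connections are
irreducible and deformations are trace-free. Letting the determinant vary
multiplies $\M$ locally by $H^1(X,\mathbb R)$. This factor is flat
hyperk\"ahler if $X$ is hyperk\"ahler, but for a Hopf surface it has
dimension one, so in general the determinant must be fixed.
\end{remark}

We prove the two main theorems of \cite{MV}.

\begin{theorem}\label{main}
Let $(X,I,J,K,g)$ be a compact strong HKT 4-manifold. For any complex vector
bundle $E$ on $X$, the moduli space $\M$ is a smooth manifold with a natural
strong HKT-structure.
\end{theorem}
\begin{proof}
This is done in Sections \ref{tangent} and \ref{proof-main}.
\end{proof}

\begin{theorem}\label{main44}
If $X$ carries a (4,4)-structure, then $\M$ carries a natural
(4,4)-structure.
\end{theorem}
\begin{proof}
This is done in Section \ref{proof-44}.
\end{proof}

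\section{Hypercomplex surfaces and HKT-metrics}

\subsection{Forms on a hypercomplex surface}

From now on, $L$ denotes any one of $I,J,K$. At each point of $X$ there is
an oriented orthonormal coframe with $Le^1=e^2$, $Le^3=e^4$ and
$\omega_L=e^1\wedge e^2+e^3\wedge e^4$. In this coframe one sees that $L$
fixes all 4-forms and all anti-self-dual 2-forms, and that
\begin{equation}\label{star}
*La=-\omega_L\wedge a\qquad\text{for every 1-form $a$.}
\end{equation}
The forms $\omega_I,\omega_J,\omega_K$ are a frame of the self-dual
2-forms. The self-dual part of a 2-form $\beta$ is thus given by the three
4-forms $\omega_L\wedge\beta$.

Let $\Omega^k$ be the space of smooth $k$-forms on $X$ with values in
$\mathfrak{su}(E)$. We write $\langle\xi,\zeta\rangle=-\tr(\xi\zeta)$, and
$(a,b)=\int_X\langle a\wedge *b\rangle$ for the $L^2$ product. The
isometries $I,J,K$ make $\Omega^1$ a module over the quaternions
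$\mathbb H$.

\subsection{HKT-metrics and gauge fixing}

For a unitary connection $A$, let $d_A^+a$ be the self-dual part of $d_Aa$,
and define
\[
\delta:\Omega^1\to\Omega^4,\qquad \delta a=d_A{*a}+H\wedge a.
\]
By Stokes' theorem, for $\xi\in\Omega^0$ and $a\in\Omega^1$,
\begin{equation}\label{parts}
\int_X\langle\xi,\delta a\rangle
=-(d_A\xi,a)+\int_X H\wedge\langle\xi,a\rangle .
\end{equation}

\begin{lemma}\label{delta}
(i) One has $\delta(La)=-\omega_L\wedge d_Aa$. In particular, $d_A^+a=0$ if
and only if $\delta(Ia)=\delta(Ja)=\delta(Ka)=0$.

(ii) If $A$ is irreducible, then $\Delta:=\delta d_A:\Omega^0\to\Omega^4$ is
bijective.
\end{lemma}
\begin{proof}
(i) By \eqref{star}, $d_A{*La}=-d\omega_L\wedge a-\omega_L\wedge d_Aa$.
Since $L$ fixes 4-forms,
$H\wedge La=L(d\omega_L\wedge a)=d\omega_L\wedge a$. Add the two equations.

(ii) Put $a=d_A\xi$ in \eqref{parts}. The last term becomes
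$\frac12\int_XH\wedge d|\xi|^2$, which is zero because $dH=0$. So
$\Delta\xi=0$ implies $d_A\xi=0$, and hence $\xi=0$. The operator $*\Delta$
differs from the self-adjoint elliptic operator $-d_A^*d_A$ by a term of
first order, so it has index zero. Being injective, it is bijective.
\end{proof}

\section{Instanton moduli spaces}

\subsection{Anti-self-dual connections and their deformations}
\label{tangent}

Let $A$ be an irreducible instanton, so that $d_A^+d_A\xi=[F_A^+,\xi]=0$.
By Lemma \ref{delta} (i), the space
\[
\Hor_A:=\ker d_A^+\cap\ker\delta
=\{a\in\Omega^1 \mid \delta(qa)=0\text{ for all }q\in\mathbb H\}
\]
is preserved by $I,J,K$. By Lemma \ref{delta} (ii),
\begin{equation}\label{split}
\ker d_A^+=\Hor_A\oplus \im d_A,
\end{equation}
the projection to $\Hor_A$ being $a\mapsto a-d_A\Delta^{-1}\delta a$.
Moreover, $d_A^+$ maps $\Omega^1$ onto the self-dual forms. Indeed, for
$L,L'\in\{I,J,K\}$, Lemma \ref{delta} (i) shows that
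\[
\omega_{L'}\wedge d_A(Ld_A\xi)=-\delta(L'Ld_A\xi)
\]
equals $\Delta\xi$ if $L'=L$ and vanishes otherwise, and $\Delta$ is onto.

We now use the standard local description of $\M$ (\cite{DK}, Section 4.2).
{\em Near an irreducible instanton for which $d_A^+$ is onto, $\M$ is a
smooth manifold. Over a small open set $U\subset\M$ there is a smooth family
of representatives $A=(A_s)_{s\in U}$, and $u\mapsto\partial_uA$ identifies
$T_s\M$ with $\ker d_{A_s}^+/\im d_{A_s}$.}

Thus all of $\M$ is smooth, and by \eqref{split} each $u\in T_{[A]}\M$ has a
unique representative $\psi_u\in\Hor_A$. We define
\begin{equation}\label{structure}
\tilde g(u,v)=(\psi_u,\psi_v),\qquad \psi_{\tilde Lu}=L\psi_u,\qquad
\tilde\omega_L=\tilde g(\tilde L\cdot,\cdot).
\end{equation}
These definitions are gauge invariant. The operators
$\tilde I,\tilde J,\tilde K$ are orthogonal and satisfy the quaternionic
relations.

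\begin{remark}
By Lemma \ref{delta} (i), $\delta a=\omega_L\wedge d_A(La)$. So $\Hor_A$ is
the horizontal space used in \cite{MV}, and \eqref{structure} gives the same
$L^2$ metric and the same operators
$a\mapsto\sqrt{-1}(a^{0,1}-a^{1,0})$ as there.
\end{remark}

\subsection{The hypercomplex structure and the HKT-metric}
\label{proof-main}

What remains is local on $\M$, so we fix a family $(A_s)_{s\in U}$ as above.
{\bf The universal connection} $D$, on the pull-back of $E$ to $U\times X$,
equals $A_s$ along $\{s\}\times X$, and is given along $U$ by
\[
D_u=\partial_u+\xi_u,\qquad \xi_u=\Delta^{-1}\delta(\partial_uA).
\]
It is smooth, because the inverse of a smooth family of invertible elliptic
operators depends smoothly on the parameter. For $u\in TU$ and $x,y\in TX$,
its curvature $\F$ satisfies
\begin{equation}\label{curv}
\F(x,y)=F_A(x,y),\qquad \F(u,x)=(\partial_uA-d_A\xi_u)(x)=\psi_u(x).
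\end{equation}
In particular, the tensors \eqref{structure} are smooth.

\begin{lemma}\label{key}
The almost complex structure $\tilde L$ is integrable, and $\F$ is of type
$(1,1)$ with respect to $\tilde L\oplus L$.
\end{lemma}
\begin{proof}
Extend everything complex linearly. Let $u,v$ be vector fields of type
$(1,0)$ on $U$, so that $\psi_u$ and $\psi_v$ lie in the
$\sqrt{-1}$-eigenspace of $L$, and put $\phi=\F(u,v)$. The Bianchi identity,
evaluated on $u$, $v$ and a vector field on $X$, reads
\[
\psi_{[u,v]}-d_A\phi=D_u\psi_v-D_v\psi_u,
\]
where $D_u\psi=\partial_u\psi+[\xi_u,\psi]$. Call this 1-form $b$. Since
$D_u$ and $D_v$ commute with $L$, the right-hand side shows that
$Lb=\sqrt{-1}\,b$. The left-hand side shows that $d_A^+b=0$. By Lemma
\ref{delta} (i),
\[
\sqrt{-1}\,\delta b=\delta(Lb)=0,
\]
so $b\in\Hor_A\otimes\mathbb C$. As the sum \eqref{split} is direct, we get
$\psi_{[u,v]}=b$ and $d_A\phi=0$.

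The first equality says that $[u,v]$ is of type $(1,0)$. Hence $\tilde L$ is
integrable, by the Newlander--Nirenberg theorem. The second gives $\phi=0$,
as $A$ is irreducible. So the component of $\F$ along $U$ has no $(2,0)$
part and, by conjugation, no $(0,2)$ part. The other two components
\eqref{curv} are also of type $(1,1)$, because $F_A$ is anti-self-dual and
$\F(\tilde Lu,Lx)=(L\psi_u)(Lx)=\F(u,x)$.
\end{proof}

For a $(k+4)$-form $\beta$ on $U\times X$, let $\int_X\beta$ be the $k$-form
on $U$ whose value on $u_1,\dots,u_k$ is the integral over the fibre of
$\beta(u_1,\dots,u_k,\cdot,\cdot,\cdot,\cdot)$. This operation commutes with
$d$, by Stokes' theorem. It intertwines $\tilde L\oplus L$ with $\tilde L$,
because $L$ fixes the 4-forms on $X$.

\begin{proof}[Proof of Theorem \ref{main}]
The Chern--Weil form $P=\frac12\tr(\F\wedge\F)$ is closed, and by Lemma
\ref{key} it is fixed by $\tilde L\oplus L$. Hence the map
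\[
\mu(\alpha)=\int_XP\wedge\alpha,
\]
from $k$-forms on $X$ to $k$-forms on $U$, satisfies $d\mu=\mu d$ and
$\tilde L\mu=\mu L$.

For $u,v\in TU$, the restriction of $P(u,v,\cdot,\cdot)$ to the fibre is
$\tr(\F(u,v)F_A)+\langle\psi_u\wedge\psi_v\rangle$. Using
$F_A\wedge\omega_L=0$ and \eqref{star}, we find
\[
\mu(\omega_L)(u,v)=\int_X\langle\psi_u\wedge\psi_v\rangle\wedge\omega_L
=-(\psi_u,L\psi_v)=\tilde\omega_L(u,v).
\]
Applying $\mu$ to the equations \eqref{hkt} now gives
\[
\tilde Id\tilde\omega_I=\tilde Jd\tilde\omega_J=\tilde Kd\tilde\omega_K
=\mu(H),\qquad d\mu(H)=0.\qedhere
\]
\end{proof}

\subsection{Opposite torsion forms and (4,4)-symmetry}
\label{proof-44}

\begin{proof}[Proof of Theorem \ref{main44}]
Let $I_\pm,J_\pm,K_\pm$ be strong HKT-structures on $(X,g)$ with torsion
forms $\pm H$. We take them to induce the same orientation, so that they
define the same instantons; Remark \ref{orientation} reduces the other case
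to this one. The construction above gives objects $\psi^\pm$, $D^\pm$,
$\F^\pm$, $P_\pm$, $\mu_\pm$, and two strong HKT-structures on $\M$, with
metrics $\tilde g_\pm$ and torsion forms $\pm\mu_\pm(H)$. We must show that
$\tilde g_+=\tilde g_-$ and $\mu_+(H)=\mu_-(H)$.

The 1-form $\eta=D^--D^+$ vanishes on $TX$, and
$\psi^+_v-\psi^-_v=d_A\eta_v$ by \eqref{curv}. Put
$\sigma_v=\psi_v^++\psi_v^-$. By \eqref{parts},
$(d_A\eta_u,\psi^\pm_v)=\pm\int_XH\wedge\langle\eta_u,\psi^\pm_v\rangle$.
The sum and the difference of these two equations are
\begin{align}
(d_A\eta_u,\sigma_v)&=\int_XH\wedge\langle\eta_u,d_A\eta_v\rangle,
\label{sum}\\
(d_A\eta_u,d_A\eta_v)&=\int_XH\wedge\langle\eta_u,\sigma_v\rangle.
\label{difference}
\end{align}
By \eqref{sum}, the metrics agree:
\[
\tilde g_+(u,u)-\tilde g_-(u,u)=(d_A\eta_u,\sigma_u)
=\tfrac12\int_XH\wedge d|\eta_u|^2=0.
\]
Next, the Chern--Simons transgression formula states that $P_--P_+=dQ$,
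where
\[
Q=\tfrac12\tr\bigl(\eta\wedge(\F^++\F^-)
-\tfrac13\,\eta\wedge\eta\wedge\eta\bigr).
\]
The restriction of $Q(u,v,\cdot)$ to the fibre is
$\frac12(\langle\eta_v,\sigma_u\rangle-\langle\eta_u,\sigma_v\rangle)$.
Since the left-hand side of \eqref{difference} is symmetric in $u$ and $v$,
we get $\int_XQ\wedge H=0$. Therefore
$\mu_-(H)-\mu_+(H)=d\int_XQ\wedge H=0$.
\end{proof}

\begin{remark}\label{orientation}
Equality of the orientations is a hypothesis of Hitchin's theorem, and so is
implicit in \cite{MV}. It can always be arranged. Suppose that instantons
are defined using the orientation of $I_+$, and that $I_-$ induces the
opposite one. If $H=0$, replace the second triple by the first. Otherwise,
we use the known fact that on a compact strong HKT 4-manifold the Lee form
$\pm{*H}$ is parallel for the Levi-Civita connection (\cite{Bo, Ga}). The
vector field $V$ dual to $*H$ satisfies $H(V,\cdot,\cdot)=0$, so it is also
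parallel for the Bismut connection $\nabla$ of the second triple. Let $R$ be
the reflection in $V^\perp$. The triple $RI_-R$, $RJ_-R$, $RK_-R$ is
$\nabla$-parallel and induces the orientation of $I_+$. Its Nijenhuis
tensors are multiples of the $(3,0)+(0,3)$ parts of the torsion of $\nabla$,
which vanish in real dimension 4. It is therefore a strong HKT-structure
with torsion form $-H$, and we use it in place of $I_-,J_-,K_-$.
\end{remark}

\end{document}
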